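\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title[The spinor flow on surfaces]{The spinor flow on surfaces:\\ a sharp convergence theorem and\\ finite time singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

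\begin{abstract}
We study the negative gradient flow of the spinorial energy functional on closed surfaces. On the sphere, every solution with initial energy at most $3\pi$ exists for all time and converges exponentially to a round metric with a twistor spinor. This is sharp: solutions with energy arbitrarily close to $3\pi$ can become singular in finite time. Finite time singularities occur in every genus. In genus at least two they occur arbitrarily close to the infimum of the energy, with the possible exception of the bounding spin structures in genus two.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed spin manifold, and let $\mathcal N$ be the space of pairs $\Phi=(g,\varphi)$ consisting of a Riemannian metric and a $g$-spinor of length one. Ammann, Wei\ss{} and Witt \cite{aww1} introduced the \emph{spinorial energy functional}
\[
\E:\mathcal N\to\R_{\geq0},\qquad \E(g,\varphi)=\tfrac12\int_M|\nabla^g\varphi|^2\,dv^g ,
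\]
together with its negative $L^2$-gradient $Q=(Q_1,Q_2)$ and the \emph{spinor flow}
\[
\partial_t\Phi=Q(\Phi).
\]
Every initial value determines a unique smooth solution on a maximal interval $[0,T)$, see \cite[Theorem B]{aww1}. Their programme is to find solutions of spinor field equations by running this flow, and to understand the singularities met on the way.

On a spin surface $(M_\gamma,\sigma)$ of genus $\gamma$ the functional is scale invariant and extends the Willmore energy. The same authors showed in \cite{aww2} that its infimum is $\pi|\gamma-1|$. They also proved that the only critical points on the sphere are the minimisers, namely round metrics with a twistor spinor. This leaves two basic questions. Does the flow find these minimisers? And can it become singular in finite time? In dimension at least three, Killing spinors give solutions which shrink to a point. On a surface the area is constant along the flow, so there are no such examples.

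\medskip

This article answers both questions. We prove that \emph{on the sphere, every solution with initial energy at most $3\pi$ exists for all time and converges smoothly and exponentially to a minimiser} (Theorem~\ref{convergence}). No symmetry is assumed, and the initial metric may be arbitrarily degenerate. We also prove that \emph{finite time singularities occur in every genus}. More precisely, let $\E_*(M_\gamma,\sigma)$ be the infimum of the energies of all initial values with $T<\infty$. Then
\[
\begin{array}{ll}
\E_*=3\pi,&\quad\gamma=0,\\[2pt]
\E_*\leq 2\pi\ \ (\sigma\text{ bounding}),\quad \E_*\leq4\pi\ \ (\sigma\text{ non-bounding}),&\quad\gamma=1,\\[2pt]
\E_*=\pi(\gamma-1)=\inf\E,&\quad\gamma\geq2,
\end{array}
\]
where for $\gamma=2$ we assume that $\sigma$ is non-bounding (Corollary~\ref{thresholds}, Theorem~\ref{higher}). Thus the constant $3\pi$ is optimal, and in the cases covered by the last line no energy bound above the infimum rules out singularities. The bounding spin structures in genus two and the exact value of $\E_*$ on the torus remain open.

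Earlier results on the long-time behaviour are of three kinds. Schiemanowski \cite{sch17} proved stability theorems near critical points in dimension at least three. He also gave blow-up criteria on surfaces with $\gamma\geq1$, see \cite{sch18,sch-thesis}; for instance, a solution extends as long as $|\nabla^2\varphi|$ is bounded. He and Wang \cite{hewang} extended the latter criterion to all dimensions. Finally, homogeneous solutions were studied in \cite{fsw,wittmann}. To our knowledge, neither a finite time singularity on a surface nor convergence under an explicit energy bound was known. The models for our results are the $8\pi$-theorem of Kuwert and Sch\"atzle \cite{ks} for the Willmore flow and the singular harmonic map flows of Chang, Ding and Ye \cite{cdy}.

The convergence theorem rests on an estimate for the conformal factor which holds on the entire set $\{\E\leq3\pi-\delta\}$. It is obtained by averaging over the values which the Gau\ss{} map takes exactly once. This adapts the use of omitted values by M\"uller and \v Sver\'ak \cite{ms} and by Plotnikov and Toland \cite{pt}. The singular solutions arise in two ways. On the sphere and the torus we start from a catenoidal neck attached to round pieces and find a bounded quantity which decreases at a definite rate. A related effect for harmonic maps is Topping's repulsion of oppositely oriented bubbles \cite{topping}. In genus two we replace the cone point of a flat surface by a small Enneper surface. The solution then follows a linear heat equation, and this forces the Weierstra\ss{} data to acquire a zero. Here we use a conformal gauge as in \cite{br,sch18}.

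\bigskip

\paragraph{\bf General conventions.}
Surfaces are closed, connected and oriented, and our signs are those of \cite{aww2}, which we quote in the numbering of the arXiv version. Thus $J$ is the complex structure, $(e_1,e_2)$ a local positive orthonormal frame, $\omega$ the volume element, $K$ the Gau\ss{} curvature, and $\dv B=-\sum_k(\nabla_{e_k}B)(e_k,\cdot\,)$. The canonical bundle is $\kappa$. We write $\|\cdot\|_r$ for the $L^r$-norm, taken with respect to $g$ unless stated otherwise. We put
\[
q=\|Q(\Phi)\|_2,\qquad\text{so that}\qquad \tfrac{d}{dt}\E=-q^2
\]
along the flow. Multiplying the metric and the time by the same positive constant maps solutions to solutions. Positive constants $c,C$ may change from line to line.

\section{Spin geometry}

\subsection{Spinors on surfaces}
A unit spinor determines an endomorphism field $A$ and a $1$-form $\beta$ by
\[
\nabla_X\varphi=A(X)\cdot\varphi+\beta(X)\,\omega\cdot\varphi .
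\]
We regard $\Gamma=(A,\beta)$ as one tensor field, so that $\E=\frac12\|\Gamma\|_2^2$. By \cite[Propositions 3.1, 3.6 and 3.8]{aww2},
\begin{equation}\label{gradient}
\begin{aligned}
Q_1&=-\tfrac14(\nabla_{J(\cdot)}\beta)^{sym}+\tfrac12(A^tA+\beta\otimes\beta)_0,\\
Q_2&=-(\dv A)\cdot\varphi-(\dv\beta)\,\omega\cdot\varphi,
\end{aligned}
\end{equation}
where the subscript $0$ denotes the traceless part, and
\begin{equation}\label{structure}
K=4\det A-2\star d\beta,\qquad \dv(A\circ J)=-2(J\circ A\circ J)(\beta^\sharp).
\end{equation}
In particular $\operatorname{Tr}Q_1=\frac14\star d\beta$. Hence the flow preserves the area, and
\[
|d\beta|+|\dv\beta|+|\dv A|\leq C|Q|.
\]

Write $A=A^{1,0}+A^{0,1}$, where $A^{1,0}$ commutes and $A^{0,1}$ anticommutes with $J$. Then $\dv(A\circ J)=J(\dv A^{1,0}-\dv A^{0,1})$. We identify $A^{1,0}$, $\beta$ and $A^{0,1}$ with sections of $\kappa^0$, $\kappa$ and $\kappa^2$. The divergence of either part of $A$ then becomes $\db$, up to a constant and conjugation \cite[Lemma 3.21]{aww2}. It follows that
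\begin{equation}\label{dbar}
|\db\beta|\leq C|Q|,\qquad|\db A^{1,0}|+|\db A^{0,1}|\leq C(|Q|+|\beta||A|).
\end{equation}
Since $2\det A=|A^{1,0}|^2-|A^{0,1}|^2$, the Gau\ss{}--Bonnet theorem gives
\begin{equation}\label{excess}
\E=\pi(1-\gamma)+\|A^{0,1}\|_2^2+\tfrac12\|\beta\|_2^2.
\end{equation}

\subsection{The Gau\ss{} map}\label{gauss}
The spinor bundle is a quaternionic line bundle. The quaternions act from the right and commute with Clifford multiplication and with $\nabla$. The equation $X\cdot\varphi=\varphi\,\theta(X)$ therefore defines a $1$-form $\theta$ with values in $\R^3=\operatorname{Im}\mathbb H$, which is isometric on each tangent space. Conversely, a fibrewise injective $\R^3$-valued $1$-form determines a spin structure, a metric and, up to sign, a unit spinor. We call
\[
N=\theta(e_1)\times\theta(e_2):M\to S^2
\]
the \emph{Gau\ss{} map}. Differentiating the definition of $\theta$ gives
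\begin{equation}\label{frames}
dN=2\,\theta\circ J\circ A,\qquad 2\beta=g(\nabla e_1,e_2)-\langle d(\theta(e_1)),\theta(e_2)\rangle .
\end{equation}
In particular, the Jacobian of $N$ is $4\det A$.

As in \cite{aww1}, we split tangent vectors to $\mathcal N$ by the connection of Bourguignon and Gauduchon \cite{bg}, for which frames move by $\dot e_i=-\frac12h(e_i)$ when $\dot g=h$. A tangent vector is then a pair $(h,\varphi\xi)$ with $\xi:M\to\R^3$. Its squared norm is $\int(|h|^2+|\xi|^2)\,dv^g$, and it changes $\theta$ by
\begin{equation}\label{variation}
\dot\theta=\tfrac12\,\theta\circ h+2\,\theta\times\xi .
\end{equation}
By \eqref{frames} and \eqref{variation}, the energy and the $L^2$-metric are invariant under the following operations on $\theta$: pull-back by diffeomorphisms of either orientation, the action of $\mathrm O(3)$ on $\R^3$, and $\theta\mapsto\theta\circ e^{aJ}$ for $a\in\R$. By uniqueness, a solution retains every symmetry of its initial value which is composed of these.

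\subsection{The spinorial Weierstra\ss{} representation}
Fix a conformal structure, and let $L$ be the holomorphic square root of $\kappa$ which corresponds to $\sigma$, see \cite{atiyah}. The $(1,0)$-form $\theta-i\,\theta\circ J$ takes values in the null cone of $\mathbb C^3$. As in \cite{friedrich,kusner} we can thus write
\begin{equation}\label{weierstrass}
\theta-i\,\theta\circ J=\bigl(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2\bigr)
\end{equation}
for a \emph{nowhere vanishing} smooth section $s=(s_1,s_2)$ of $L\oplus L$. Every such section arises in this way. The Gau\ss{} map and the point $[s_1:s_2]$ determine each other.

We write formul\ae{} in a local holomorphic coordinate $z$, with area element $d^2z$, $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. Then $g=|s|^4|dz|^2$, and conformal covariance of the Dirac operator gives $|D\varphi|^2dv^g=4|s|^{-2}|\db s|^2\,d^2z$. The Schr\"odinger--Lichnerowicz formula becomes
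\begin{equation}\label{F}
\E=\pi(\gamma-1)+2\mathcal F,\qquad \mathcal F=\int_M\frac{|\db s|^2}{|s|^2}\,d^2z .
\end{equation}
Put
\[
P=|s|^{-2}\,\db s,\qquad R=-\partial P-|P|^2s .
\]
Here $P$ is a section of $\bar L\oplus\bar L$.

\begin{lemma}\label{velocity}
We have $\int_M|s|^{-2}|R|^2\,d^2z\leq Cq^2$. Moreover, $Q$ moves the Gau\ss{} map with the same velocity as the variation $\dot s=-4|s|^{-2}R$.
\end{lemma}
\begin{proof}
Variations of $s$ are the tangent vectors for which $h$ is a multiple of $g$. Their orthogonal complement consists of the pairs $(h,0)$ with $h$ traceless, and these do not move $N$. Write $\dot s=as+\eta$, with a complex function $a$ and with $\eta$ pointwise Hermitian orthogonal to $s$. Then $h=4(\re a)g$ and $|\xi|^2=(\operatorname{Im}a)^2+|\eta|^2/|s|^2$. So the squared norm of $\dot s$ is
\[
\int_M\Bigl(\bigl(32(\re a)^2+(\operatorname{Im}a)^2\bigr)|s|^4+|\eta|^2|s|^2\Bigr)d^2z .
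\]
By \eqref{F}, $d\E(\dot s)=4\re\int\langle\dot s,R\rangle\,d^2z$. The first claim follows by duality. We also see that the $\eta$-component of $Q$ is that of $-4|s|^{-2}R$, and only this component moves $N$.
\end{proof}

\section{The spinor flow}

\subsection{Evolution equations}
We denote by $\cO_m$ any finite sum of contractions, formed with $g$ and $J$, of tensors
\[
\nabla^{i_1}\Gamma\otimes\dots\otimes\nabla^{i_l}\Gamma\quad\text{with}\quad l\geq2,\quad\textstyle\sum_j(i_j+1)=m .
\]

\begin{lemma}\label{evolution}
Along the flow we have, for every $k\geq1$,
\begin{equation}\label{energy.k}
\frac d{dt}\|\nabla^k\Gamma\|_2^2+\frac18\|\nabla^{k+1}\Gamma\|_2^2\leq\int_M\langle\cO_{k+3},\nabla^k\Gamma\rangle\,dv^g .
\end{equation}
\end{lemma}
\begin{proof}
For a symmetric $2$-tensor $h$ let
\[
(\cD h)(X)=\tfrac14\bigl((\nabla_{e_1}h)(X,e_2)-(\nabla_{e_2}h)(X,e_1)\bigr).
\]
Under a variation $(h,\psi)$ the connection form $g(\nabla e_1,e_2)$ changes by $2\cD h$. Hence $\nabla_X\varphi$ changes by $\nabla_X\psi+(\cD h)(X)\,\omega\cdot\varphi$. The formal adjoint of $\cD$ is $\cD^*\beta=\frac14(\nabla_{J(\cdot)}\beta)^{sym}$, so that $Q_1=-\cD^*\beta+\cO_2$. Inserting \eqref{gradient} yields
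\[
\partial_tA=-dd^*A+\cO_3,\qquad\partial_t\beta=-(dd^*+\cD\cD^*)\beta+\cO_3 .
\]
Here $A$ is viewed as a $TM$-valued $1$-form and $d^*=\dv$. Since $dA=\cO_2$ by \eqref{structure}, we may replace $dd^*A$ by $(dd^*+d^*d)A$.

Both $K$ and $\partial_tg$ are linear in $\nabla\beta$ up to $\cO_2$. Commuting derivatives therefore shows that $\nabla^kA$ and $\nabla^k\beta$, regarded as tensor-valued $1$-forms, satisfy the same two equations with error terms $\cO_{k+3}$. Take the $L^2$-product with $\nabla^k\Gamma$. For $\nabla^kA$ use the Weitzenb\"ock formula. For $\nabla^k\beta$ use the pointwise identity
\begin{equation}\label{garding}
16|\cD^*\beta|^2+\tfrac12|\dv\beta|^2=|\nabla\beta|^2,
\end{equation}
which is the decomposition of $\nabla_{J(\cdot)}\beta$ into its symmetric and skew parts and holds for tensor-valued forms as well. The curvature terms and the time derivatives of the norm and of $dv^g$ have the form of the right-hand side of \eqref{energy.k}.
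\end{proof}

\subsection{Long-time existence}
\begin{proposition}\label{criterion}
Consider a maximal solution on $[0,T)$. Suppose that, with constants independent of $t$, all Lipschitz functions $f$ satisfy
\begin{equation}\label{GN}
\begin{aligned}
\|f\|_r&\leq C_r\|f\|_2^{2/r}\bigl(\|f\|_2+\|df\|_2\bigr)^{1-2/r}\qquad(2\leq r<\infty),\\
\|f\|_\infty&\leq C\bigl(\|f\|_4+\|df\|_4\bigr),
\end{aligned}
\end{equation}
and that
\begin{equation}\label{coercive}
\|\nabla\Gamma\|_2^2\leq C(1+q^2).
\end{equation}
Then $T=\infty$, and each $\nabla^k\Gamma$ is uniformly bounded on $M\times[0,\infty)$.
\end{proposition}
\begin{proof}
By Kato's inequality, \eqref{GN} also holds for tensor fields. Let $y=1+\|\nabla\Gamma\|_2^2$ and $Z=y^{1/2}+\|\nabla^2\Gamma\|_2$. As $\|\Gamma\|_2$ is bounded,
\[
\|\Gamma\|_r\leq Cy^{1/2-1/r},\qquad\|\nabla\Gamma\|_r\leq Cy^{1/r}Z^{1-2/r}.
\]
For $k=1$ the right-hand side of \eqref{energy.k} is therefore at most
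\[
C\int\bigl(|\nabla^2\Gamma||\nabla\Gamma||\Gamma|+|\nabla\Gamma|^3+|\nabla\Gamma|^2|\Gamma|^2+|\nabla\Gamma||\Gamma|^4\bigr)
\leq C\bigl(y^{1/2}Z^{3/2}+yZ+y^2\bigr).
\]
Young's inequality gives $y'\leq Cy^2$, that is, $(\log y)'\leq Cy$. By \eqref{coercive} and $\int_0^Tq^2dt\leq\E(\Phi_0)$, the integrals of $y$ over intervals of length at most one are uniformly bounded. In particular, each interval of length one contains a time at which $y\leq C$. Integrating from such a time, or from $0$, shows that $y$ is bounded on $[0,T)$. Hence so is $\|\Gamma\|_r$ for every $r<\infty$.

Now let $k\geq2$ and $Z=1+\|\nabla^{k+1}\Gamma\|_2$. Integration by parts gives $\|\nabla B\|_2^2\leq C\|B\|_2\|\nabla^2B\|_2$ for every tensor field $B$. With \eqref{GN} this yields
\[
\|\nabla^i\Gamma\|_r\leq CZ^{(i-2/r)/k}\qquad(1\leq i\leq k,\ 2\leq r<\infty).
\]
A monomial on the right of \eqref{energy.k} has $n\geq3$ factors and $2k+4-n$ derivatives. If it contains $\nabla^{k+1}\Gamma$, its integral is at most $CZ\|\nabla^k\Gamma\|_3\|\Gamma\|_6\leq CZ^{2-2/(3k)}$. Otherwise we apply H\"older's inequality with exponent $n$ to each factor. If $j\geq 1$ factors are differentiated, the resulting power of $Z$ is $(2k+4-n-2j/n)/k$. This is less than $2$, since $n=3$ forces $j=3$. Consequently
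\[
\tfrac d{dt}\|\nabla^k\Gamma\|_2^2\leq C-cZ^2\leq C-c\|\nabla^k\Gamma\|_2^2 .
\]
So all derivatives of $\Gamma$ are bounded in $L^2$, and by \eqref{GN} in $L^\infty$. The same then holds for $Q$ and for $\theta$, because $\nabla\theta$ is bilinear in $\theta$ and $\Gamma$. If $T$ were finite, $g$ and $\theta$ would converge smoothly as $t\to T$ by \eqref{variation} and the standard argument of \cite[Section 14]{hamilton}. Short-time existence would then extend the solution.
\end{proof}

\section{Convergence on the sphere}
In the first two subsections, $(g,\varphi)$ is any element of $\mathcal N$ on $S^2$ with area one and
\[
\E(g,\varphi)\leq3\pi-\delta,\qquad\delta>0 .
\]
The constants do not depend on $(g,\varphi)$, but they may depend on $\delta$.

\subsection{The conformal factor}
\begin{proposition}\label{factor}
There is a metric $g_0$ of constant curvature one such that $g=e^{2u}g_0$ and $\|du\|_2\leq C$.
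\end{proposition}
\begin{proof}
By \eqref{structure} and \eqref{frames}, $N^*\vol=K\,dv^g+2d\beta$, where $\vol$ is the area form of the unit sphere. So $N$ has degree one. By \eqref{excess}, the integral of the negative part of its Jacobian is at most
\[
2\|A^{0,1}\|_2^2\leq2(\E-\pi)\leq4\pi-2\delta .
\]
A regular value without a preimage of negative Jacobian has exactly one preimage. By the area formula, the open set $U$ of regular values $y$ with exactly one preimage $x(y)$ has measure at least $2\delta$.

For $y\in U$ let $\lambda_y=(1-\cos\vartheta)\,d\phi$, where $(\vartheta,\phi)$ are polar coordinates centred at $-y$. This is a primitive of $\vol$ on $S^2\setminus\{y\}$, and $|\lambda_y(n)|\leq2/|n-y|$. For a smooth function $f$ put $m(f)=\frac1{4\pi}\int f\,N^*\vol$. Stokes' theorem gives
\[
f(x(y))-m(f)=\frac1{4\pi}\int df\wedge N^*\lambda_y .
\]
Since $\int_{S^2}|n-y|^{-1}dy=4\pi$ for all $n\in S^2$, we obtain
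\[
\int_U|f(x(y))-m(f)|\,dy\leq2\|df\|_2\|dN\|_2 .
\]
Let $\nu$ be the image of the normalised measure of $U$ under $y\mapsto x(y)$. As $\|dN\|_2^2\leq8\E$,
\begin{equation}\label{poincare}
\int|f-m(f)|\,d\nu\leq C\|df\|_2 .
\end{equation}

The probability measure $\nu$ has no atoms. By Hersch's lemma \cite{hersch} there is a conformal diffeomorphism $\mathbf x$ from $(S^2,g)$ onto the unit sphere of $\R^3$ with $\int\mathbf x\,d\nu=0$. Let $g_0$ be the pull-back of the round metric. Applying \eqref{poincare} to $f$ and to the components of $f\mathbf x$ gives
\[
\int|m(f)\,\mathbf x-m(f\mathbf x)|\,d\nu\leq C\|f\|_{H^1(g_0)} .
\]
On the other hand, $\int\langle m(f)\mathbf x-m(f\mathbf x),\mathbf x\rangle\,d\nu=m(f)$. Hence $|m(f)|\leq C\|f\|_{H^1(g_0)}$.

Finally let $f=u-\bar u$, where $\bar u$ is the $g_0$-mean of $u$. Testing the equation $K\,dv^g=(1+d^*du)\,dv^{g_0}$ with $f$ yields
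\[
\|du\|_2^2=4\pi m(f)-2\int f\,d\beta\leq C\|du\|_2+2\|\beta\|_2\|du\|_2 .\qedhere
\]
\end{proof}

Let $B$ be the whole sphere or a $g_0$-ball of radius at most one. Denote the $g_0$-mean over $B$ by $[\,\cdot\,]_B$. Trudinger's inequality \cite{trudinger} and Proposition~\ref{factor} give
\begin{equation}\label{exp}
\bigl[e^{a(u-[u]_B)}\bigr]_B\leq C_a\qquad\text{for every }a\in\R .
\end{equation}
Since the area is one, \eqref{exp} and Jensen's inequality show that $\bar u$ is bounded. Therefore $e^{u}$ and $e^{-u}$ are bounded in $L^r(g_0)$ for every $r<\infty$.

\subsection{Elliptic estimates}
\begin{lemma}\label{weighted}
Let $\psi$ be a Lipschitz section of $\kappa^k$ with $k\in\{0,1,2\}$, and let $2\leq r<\infty$. Then
\begin{equation}\label{GN.dbar}
\|\psi\|_r\leq C_r\|\psi\|_2^{2/r}\bigl(\|\psi\|_2+\|\db\psi\|_2\bigr)^{1-2/r}.
\end{equation}
If $k\geq1$, then $\|\psi\|_2\leq C\|\db\psi\|_{3/2}$. Moreover, \eqref{GN} holds.
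\end{lemma}
\begin{proof}
All balls in this proof refer to $g_0$. The bound for $e^{-u}$ shows that balls of radius one have $g$-area at least some $m_0>0$ depending only on $\delta$. Given $0<m\leq m_0$, let $\varrho(x)\leq1$ be the radius for which $B(x,\varrho(x))$ has $g$-area $m$. The function $\varrho$ is $1$-Lipschitz. By Vitali's lemma there are points $x_i$, with $\varrho_i=\varrho(x_i)$, such that the balls $B(x_i,\varrho_i/50)$ are disjoint and the balls $B_i'=B(x_i,\varrho_i/10)$ cover $S^2$. Two of the balls $B_i=B(x_i,\varrho_i/5)$ can meet only if their radii are comparable, so these balls have bounded overlap.

Let $u_i$ be the mean of $u$ over $B(x_i,\varrho_i)$. By \eqref{exp} and Jensen's inequality, $\varrho_i^2e^{2u_i}$ is comparable to $m$. For $p<2$ sufficiently close to $2$, the interior estimate for $\db$ and the Sobolev embedding give
\[
\bigl[|\psi|_{g_0}^{2r}\bigr]_{B_i'}^{1/2r}\leq C\bigl[|\psi|_{g_0}^p\bigr]_{B_i}^{1/p}+C\varrho_i\bigl[|\db\psi|_{g_0}^p\bigr]_{B_i}^{1/p}.
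\]
We have $|\psi|_g=e^{-ku}|\psi|_{g_0}$ and $|\db\psi|_g=e^{-(k+1)u}|\db\psi|_{g_0}$. We insert these weights on both sides by H\"older's inequality and \eqref{exp}. The result is
\[
\int_{B_i'}|\psi|_g^r\,dv^g\leq Cm\Bigl(m^{-1/2}\|\psi\|_{L^2(B_i,g)}+\|\db\psi\|_{L^2(B_i,g)}\Bigr)^r .
\]
Summation gives $\|\psi\|_r^r\leq Cm^{1-r/2}\|\psi\|_2^r+Cm\|\db\psi\|_2^r$. For $\psi\neq0$ choose $m=m_0\|\psi\|_2^2/(\|\psi\|_2^2+\|\db\psi\|_2^2)$ to obtain \eqref{GN.dbar}.

For $k\geq1$ the bundle $\kappa^k$ has no non-zero holomorphic section. By H\"older's inequality and the bounds for $e^{\pm u}$,
\[
\|\psi\|_{2}\leq C\|\psi\|_{L^4(g_0)}\leq C\|\db\psi\|_{L^{4/3}(g_0)}\leq C\|\db\psi\|_{3/2}.
\]
The first line of \eqref{GN} is the case $k=0$ of \eqref{GN.dbar}. The second follows from H\"older's inequality and the embedding $W^{1,3}(g_0)\subset L^\infty$.
\end{proof}

\begin{proposition}\label{static}
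We have $\E-\pi\leq Cq^2$ and $\|\nabla\Gamma\|_2^2\leq C(1+q^2)$.
\end{proposition}
\begin{proof}
We combine \eqref{dbar} with Lemma~\ref{weighted} and use that $\|\Gamma\|_2$ is bounded. First $\|\beta\|_2\leq Cq$, and then $\|\beta\|_6\leq Cq$. It follows that
\[
\|A^{0,1}\|_2\leq C(q+\|\beta\|_6\|A\|_2)\leq Cq .
\]
By \eqref{excess} this proves the first inequality. Next, \eqref{GN.dbar} with $r=4$ gives
\[
\|\beta\|_4^2\leq C(1+q),\qquad\|A\|_4^2\leq C(1+q+\|\beta\|_4\|A\|_4),
\]
whence $\|\Gamma\|_4^4\leq C(1+q^2)$. By \eqref{gradient}, \eqref{structure} and \eqref{garding}, each of $|\nabla\beta|$, $|K|$, $|dA|$ and $|\dv A|$ is at most $C(|Q|+|\Gamma|^2)$. The second inequality now follows from the Weitzenb\"ock estimate
\[
\|\nabla A\|_2^2\leq\|dA\|_2^2+\|\dv A\|_2^2+C\int|K||A|^2\,dv^g .\qedhere
\]
\end{proof}

\subsection{Convergence of the flow}
\begin{theorem}\label{convergence}
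Let $\Phi_0\in\mathcal N$ on $S^2$ satisfy $\E(\Phi_0)\leq3\pi$. Then the spinor flow starting at $\Phi_0$ exists for all $t\geq0$. It converges exponentially in every $C^k$-norm to a pair $(g_\infty,\varphi_\infty)$, where $g_\infty$ has constant positive curvature and $\varphi_\infty$ is a twistor spinor.
\end{theorem}
\begin{proof}
Rescale to area one. Every critical point on $S^2$ has energy $\pi$ by \cite[Theorem 4.7]{aww2}. After a short time we therefore have $\E\leq3\pi-\delta$ for some $\delta>0$, and this persists. Lemma~\ref{weighted} and Proposition~\ref{static} verify the hypotheses of Proposition~\ref{criterion}. Thus the solution is global and all derivatives of $Q$ are bounded.

By Proposition~\ref{static}, $\frac d{dt}(\E-\pi)\leq-c(\E-\pi)$. Hence $\int_t^\infty q^2\,dt\leq Ce^{-ct}$. Interpolation between $\|Q\|_2$ and the bounds for higher derivatives gives $\|\nabla^kQ\|_\infty\leq C_kq^{1/2}$. Summing over intervals of length one, we find
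\[
\int_t^\infty\|\nabla^kQ\|_\infty\,dt\leq C_ke^{-ct}.
\]
As in \cite[Sections 14 and 17]{hamilton}, the metrics are then uniformly equivalent, and $g$ and $\theta$ converge exponentially in every $C^k$. So does $\varphi$, being a continuous lift of $\theta$. The limit has energy $\pi$, and \cite[Theorem 4.7]{aww2} shows that it has the stated form.
\end{proof}

\section{Singularities on the sphere and the torus}

\subsection{Rotationally symmetric solutions}
We use coordinates $(x,\vartheta)$ with $\vartheta\in\R/2\pi\Z$. On the sphere $x\in(-1,1)$, with the poles at $x=\pm1$. On the torus $x\in\R/2\Z$. Put $\mathbf n=(\cos\vartheta,\sin\vartheta,0)$ and $\mathbf k=(0,0,1)$. We consider forms $\theta$ which are equivariant under rotations in $\vartheta$ and under the reflections $\vartheta\mapsto-\vartheta$ and $x\mapsto-x$. On $\R^3$ these act by rotations about $\mathbf k$ and by changing the sign of the second and of the third coordinate, respectively. Such a form can be written as
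\[
\theta=(\cos\alpha\;\mathbf n+\sin\alpha\;\mathbf k)\,a\,dx+f\,\partial_\vartheta\mathbf n\,d\vartheta
\]
with functions $\alpha$, $a>0$ and $f\neq 0$ of $x$. We take $f>0$ and restrict attention to $0\leq x\leq1$.

The reflection in $x$ forces $\cos\alpha=0$ at $x=0$, and on the torus also at $x=1$. On the sphere, continuity of $\theta$ at the pole forces $\cos\alpha(1)=-1$. We call $\theta$ \emph{admissible} if the continuous function $\alpha$ satisfies
\[
\alpha(0)=\frac\pi2,\qquad\alpha(1)=\begin{cases}-\pi&\text{on the sphere,}\\-\pi/2&\text{on the torus.}\end{cases}
\]
By Section~\ref{gauss} and continuity in time, the flow preserves admissibility.

At each time let $\tau\in[0,\ell)$ be the conformal coordinate given by $f\,d\tau=a\,dx$ and $\tau(0)=0$. Here $\ell=\infty$ on the sphere. A prime denotes $d/d\tau$. Put
\[
u=\log f,\qquad b=u'-\cos\alpha .
\]
Then $b(0)=0$ by symmetry. From \eqref{frames} we get $\beta=\frac12b\,d\vartheta$ and
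\begin{equation}\label{bogomolny}
\E=\frac\pi2\int_0^\ell(\alpha'^2+\sin^2\alpha+b^2)\,d\tau
=\E_0+\frac\pi2\int_0^\ell\bigl((\alpha'+|\sin\alpha|)^2+b^2\bigr)\,d\tau,
\end{equation}
where $\E_0=3\pi$ on the sphere and $\E_0=2\pi$ on the torus.

A symmetric variation has $|h|^2=4(\dot a/a)^2+4(\dot f/f)^2$ and $|\xi|^2=\dot\alpha^2/4$. Varying \eqref{bogomolny} in the coordinate $x$ therefore gives the flow equations, at fixed $x$,
\begin{equation}\label{reduced}
\partial_t\alpha=\frac{G_1}{f^2},\qquad\partial_t\log a=\frac{G_2}{32f^2},\qquad\partial_t\log(af)=\frac{b'}{16f^2},
\end{equation}
with
\[
G_1=\alpha''-u'\sin\alpha,\qquad G_2=\alpha'^2+u'^2-1 .
\]
In particular,
\begin{equation}\label{q.reduced}
\int_0^\ell\frac{G_1^2+G_2^2+b'^2}{f^2}\,d\tau\leq Cq^2 .
\end{equation}
The function $H=(\alpha'+\sin\alpha)/f$ is twice the mean curvature when $\theta$ is the differential of an immersion. Direct computation shows
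\begin{equation}\label{H}
H'=\frac{G_1-b\alpha'}f,\qquad\frac{G_2}f=H(\alpha'-\sin\alpha)+\frac bf\,(2\cos\alpha+b).
\end{equation}

\subsection{Finite time singularities}
\begin{theorem}\label{neck}
Every admissible initial value with $\E\leq\E_0+\pi/2$ becomes singular in finite time. Its maximal existence time is at most a universal constant times its area.
\end{theorem}
\begin{proof}
Rescale so that $\int_0^\ell f^2d\tau=1$. All constants below are universal. By \eqref{bogomolny}, at every time
\begin{equation}\label{bounds}
\int_0^\ell\bigl((\alpha'+|\sin\alpha|)^2+b^2\bigr)d\tau\leq1,\qquad\int_0^\ell(\alpha'^2+\sin^2\alpha)\,d\tau\leq7 .
\end{equation}
Thus the set where $|\sin\alpha|\geq\frac12$ has measure at most $28$. We first fix a time and analyse the profile.

Let $S(\alpha)=\int_0^\alpha|\sin v|\,dv$. Since $S(\alpha)'\leq\frac14(\alpha'+|\sin\alpha|)^2$, the function $S(\alpha)$ increases by at most $\frac14$ over any interval. Let $\tau_1$ be the first point with $\alpha=-\pi/3$. It follows that
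\begin{equation}\label{range}
-\tfrac\pi3\leq\alpha<\tfrac{2\pi}3\quad\text{on }[0,\tau_1],\qquad\alpha<-\tfrac\pi6\quad\text{on }[\tau_1,\ell).
\end{equation}
On $[0,\tau_1]$ we thus have $\cos\alpha\geq\sqrt3/2$ outside a set of measure at most $28$. Integrating $u'=\cos\alpha+b$ and using \eqref{bounds} gives
\[
f(\tilde\tau)\leq Ce^{-(\tau-\tilde\tau)/2}f(\tau)\qquad(0\leq\tilde\tau\leq\tau\leq\tau_1).
\]
As $b(0)=0$, this implies
\[
\frac{|b(\tau)|}{f(\tau)}\leq C\int_0^\tau e^{-(\tau-\tilde\tau)/2}\,\frac{|b'(\tilde\tau)|}{f(\tilde\tau)}\,d\tilde\tau .
\]
By Young's convolution inequality and \eqref{q.reduced},
\begin{equation}\label{hardy}
\|b/f\|_{L^2(0,\tau_1)}\leq Cq,\qquad\text{hence}\qquad\int_0^{\tau_1}\frac{|b\alpha'|}f\,d\tau\leq Cq .
\end{equation}

Let $I_0$ be the interval from $0$ to the first point with $\alpha=\pi/3$. Let $I_1$ be the interval from the last point with $\alpha=-\pi/6$ to $\tau_1$. On both we have $|\sin\alpha|\geq\frac12$, so their lengths are at most $28$. By \eqref{q.reduced}, \eqref{H} and \eqref{hardy}, the oscillation of $H$ on each of them is at most $Cq$.

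Integrate the second identity in \eqref{H} over $I_0$. This gives
\[
H(0)\int_{I_0}(\alpha'-\sin\alpha)\,d\tau=O(q).
\]
The integral is at most $-\pi/6$, so $|H(0)|\leq Cq$. On the other hand,
\[
\int_{I_1}Hf\,d\tau=\int_{I_1}(\alpha'+\sin\alpha)\,d\tau\leq-\frac\pi6,\qquad\int_{I_1}f\,d\tau\leq\sqrt{28}.
\]
So $H\leq-c$ somewhere on $I_1$, and $H(\tau_1)\leq-c+Cq$. Together with \eqref{H} and \eqref{hardy} we obtain
\begin{equation}\label{flux}
\int_0^{\tau_1}\frac{G_1}f\,d\tau=H(\tau_1)-H(0)+O(q)\leq-c+Cq .
\end{equation}

Now fix a smooth function $\chi$ supported in $(-\pi/6,\pi/6)$ with $\chi(0)=0$ and $\chi_\alpha(0)=1$, where $\chi_\alpha$ is its derivative. Put
\[
\Lambda(t)=\int_0^1\chi(\alpha)\,a\,dx=\int_0^\ell\chi(\alpha)f\,d\tau .
\]
Since $|\chi(\alpha)|\leq C|\sin\alpha|$, the Cauchy--Schwarz inequality gives $|\Lambda|\leq C$. By \eqref{reduced} and \eqref{range},
\[
\frac{d\Lambda}{dt}=\int_0^{\tau_1}\Bigl(\chi_\alpha(\alpha)\frac{G_1}f+\frac{\chi(\alpha)}{32}\frac{G_2}f\Bigr)d\tau .
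\]
On $[0,\tau_1]$ we also have $|\chi_\alpha(\alpha)-1|\leq C|\sin\alpha|$. Hence \eqref{q.reduced}, \eqref{bounds} and \eqref{flux} give
\[
\frac{d\Lambda}{dt}\leq-c+Cq .
\]
Since $\int_0^tq^2\leq\pi/2$, integration yields $ct\leq C+C\sqrt t$ for all $t<T$.
\end{proof}

\begin{corollary}\label{thresholds}
On the sphere $\E_*=3\pi$. On the torus $\E_*\leq2\pi$ for the bounding spin structures, and $\E_*\leq4\pi$ for the non-bounding one.
\end{corollary}
\begin{proof}
For small $\ep>0$ choose a smooth function $V$ on $[-\pi,\pi/2]$ with $V(\alpha)=|\sin\alpha|$ for $|\alpha|\geq\ep$ and $\ep/2\leq V\leq2\ep$ on $[-\ep,\ep]$. Solve
\[
\alpha'=-V(\alpha),\qquad\alpha(0)=\pi/2,\qquad u'=\cos\alpha,
\]
for all $\tau\geq0$ on the sphere, and until $\alpha=-\pi/2$ on the torus. Where $\alpha>\ep$, the resulting form $\theta$ is the differential of a piece of a catenoid, starting at its waist. Where $\alpha<-\ep$, it is the differential of a piece of a round sphere, ending at a pole or at the equator respectively. So $\theta$ extends by reflection to a smooth admissible form. By \eqref{bogomolny},
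\[
\E-\E_0=\frac\pi2\int_{-\ep}^\ep\frac{(V-|\sin\alpha|)^2}V\,d\alpha=O(\ep^2).
\]
Theorem~\ref{neck} gives $\E_*\leq\E_0$, and Theorem~\ref{convergence} gives the reverse inequality on the sphere.

On the torus, $\theta$ agrees along the circle $x=0$ with the differential of a round cylinder. The spin structure is therefore antiperiodic along this circle, hence bounding. The three bounding structures are related by diffeomorphisms, and each of them lifts to the non-bounding one on a suitable double covering.
\end{proof}

\section{Singularities in higher genus}

\subsection{A symmetric surface of genus two}
Let $M$ be the compact Riemann surface of genus two given by $y^2=x^5-1$, and let $p$ be its point at infinity. Near $p$ we use the coordinate $z$ with $x=z^{-2}$ and $y=z^{-5}(1-z^{10})^{1/2}$. Put $\zeta=e^{-\pi i/5}$. The maps
\[
\rho(x,y)=(\zeta^{-2}x,-y),\qquad\iota(x,y)=(\bar x,\bar y)
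\]
act near $p$ by $z\mapsto\zeta z$ and $z\mapsto\bar z$. The quotient of $M$ by $\rho$ is a sphere with three branch points.

The holomorphic $1$-form $-dx/2y=z^2(1-z^{10})^{-1/2}dz$ has a double zero at $p$. It is the square of a section $s_0$ of the square root $L=\mathcal O(p)$ of $\kappa$. The section $s_0$ spans $H^0(M,L)$, so the spin structure is non-bounding \cite[Section 2.3]{aww2}. Note that $\rho^*(s_0^2)=\zeta^3s_0^2$. In this section, norms refer to a fixed conformal background metric which is invariant under $\rho$ and $\iota$, and we omit $d^2z$ from integrals.

We say that a section $e=vs_0$ of $L$ has \emph{type} $j\in\{1,2\}$ if
\[
v\circ\rho=\zeta^{1-j}v,\qquad v\circ\iota=\bar v .
\]
For a continuous section of type $2$, the number $e(p):=\lim_{z\to0}zv$ is real. Continuous sections of type $1$ vanish at $p$.

Suppose that $s=(s_1,s_2)$ vanishes nowhere and that $s_j$ has type $j$. Then $\rho$ multiplies $(s_1^2,s_2^2,s_1s_2)$ by $\zeta^2(\zeta,\zeta^{-1},1)$, and $\iota$ conjugates these forms. By \eqref{weierstrass}, $\theta$ has two symmetries of the kind described in Section~\ref{gauss}. They persist along the flow.

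We put such a solution into conformal gauge. At no time is there a non-zero $\rho$-invariant holomorphic quadratic differential, for it would descend to the sphere with at most three simple poles. The invariant tensor $(Q_1)_0$ is therefore orthogonal to all holomorphic quadratic differentials. As there are no conformal vector fields, there is a unique vector field $X$ with
\begin{equation}\label{gauge}
(\mathcal L_Xg+Q_1)_0=0 .
\end{equation}
It is smooth in $t$ and invariant under $\rho$ and $\iota$. We pull back the solution, as well as $X$ and $Q$, by the diffeomorphisms generated by $X$. The conformal structure is then constant. The solution is described by a smooth family of nowhere vanishing sections $s(t)$, and by continuity $s_j(t)$ has type $j$. In particular,
\begin{equation}\label{sign}
s_2(t)(p)\ \text{ is real and non-zero for all }t\in[0,T).
\end{equation}
We shall choose initial values for which \eqref{sign} cannot hold for long.

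\subsection{The linearised flow}
Let $\cH$ be the real Hilbert space obtained by completing the smooth sections of type $2$ with respect to
\[
(e,e')=\re\int_Me\,\bar e'\,|s_0|^2 .
\]
We call $e\neq0$ an \emph{eigensection} with eigenvalue $\lambda$ if it is smooth of type $2$ and
\begin{equation}\label{eigen}
\db e=|s_0|^2P_e,\qquad\partial P_e=-\lambda|s_0|^2e
\end{equation}
for some smooth section $P_e$ of $\bar L$.

\begin{lemma}\label{spectrum}
The space $\cH$ has an orthonormal basis of eigensections with positive eigenvalues. For infinitely many eigenvalues there is an eigensection with $e(p)\neq0$.
\end{lemma}
\begin{proof}
For $e\in\cH$ we solve successively
\[
\partial W=-|s_0|^2e,\quad W\perp\bar s_0,\qquad\qquad\db e'=|s_0|^2W,\quad e'\perp s_0 .
\]
By Serre duality, the obstructions are $\int(e/s_0)|s_0|^4$ and $\int(W/\bar s_0)|s_0|^4$. They vanish, because $\rho$ multiplies $e/s_0$ by $\zeta^{-1}$ and hence, by uniqueness of $W$, multiplies $W/\bar s_0$ by $\zeta^2$. Again by uniqueness, $e'$ has type $2$.

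The operator $G:e\mapsto e'$ is bounded from $\cH$ to $W^{2,2}\subset C^0$, so it is compact on $\cH$. Integration by parts gives $(Ge,\tilde e)=\re\int|s_0|^2W\overline{\widetilde W}$, where $\widetilde W$ belongs to $\tilde e$. Thus $G$ is symmetric and positive. Its eigenvectors are smooth by elliptic regularity, and $Ge=\lambda^{-1}e$ gives \eqref{eigen} with $P_e=\lambda W$. This proves the first claim.

Suppose that only finitely many members of this basis are non-zero at $p$. Expanding $e$ in the basis and using the continuity of $G:\cH\to C^0$, we find $|(Ge)(p)|\leq C(Ge,Ge)^{1/2}$ for all $e\in\cH$. But the range of $G$ contains every smooth section of type $2$ which is holomorphic near $p$, since we may then divide by $|s_0|^2$ twice. Radial cut-offs of $(dz)^{1/2}$ are such sections. They have value $1$ at $p$ and arbitrarily small norm, which is a contradiction. The second claim follows, as the eigenspaces of $G$ are finite-dimensional.
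\end{proof}

Choose eigensections $e^{(1)},e^{(2)}$ with eigenvalues $\lambda_1<\lambda_2$ and value $1$ at $p$. Choose also a number $a$ with $\exp(-4(\lambda_2-\lambda_1))<a<1$, and put
\[
E_t=\exp(-4\lambda_2t)\,e^{(2)}-a\exp(-4\lambda_1t)\,e^{(1)} .
\]
Then
\begin{equation}\label{crossing}
E_0(p)>0,\qquad E_t(p)<0\quad\text{for }t\geq1 .
\end{equation}
For $\ep>0$ we consider the solution with initial value
\[
s(0)=(s_0,\ep E_0).
\]
This section vanishes nowhere. By \eqref{eigen} we have $\mathcal F(0)\leq\ep^2\int|s_0|^{-2}|\db E_0|^2\leq C\ep^2$. Hence \eqref{F} gives
\begin{equation}\label{small}
\mathcal F(t)\leq C\ep^2,\qquad\int_0^Tq^2\,dt\leq C\ep^2 .
\end{equation}
Here and below, constants are independent of $\ep$ and $t$.

Regard $X$ as a section of $\kappa^{-1}$, and let $Y$ be the triple of functions $(Xs_1^2,Xs_1s_2,Xs_2^2)$. Then $|Y|$ is comparable to $|X||s|^2$. The following estimates do not require a lower bound for $|s|$.

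\begin{lemma}\label{apriori}
For small $\ep$ and all $t<T$,
\[
\|s-(s_0,0)\|_{12}\leq C\ep,\qquad\|P\|_{12}+\|Y\|_{12}+\|s_2\|_{C^{1/2}}\leq Cq .
\]
\end{lemma}
\begin{proof}
We use that $\|\psi\|_{12}\leq C\|\db\psi\|_{12/7}$ if $\psi$ is orthogonal to the kernel of $\db$, and likewise for $\partial$. Note that $\frac7{12}=\frac12+\frac1{12}$. The function $V=|\db s|/|s|=|P||s|$ satisfies $\|V\|_2\leq C\ep$ by \eqref{small}.

By symmetry, the projection of $s$ onto the holomorphic sections is $(c_0s_0,0)$ with $c_0\in\R$. Hence $\|s-(c_0s_0,0)\|_{12}\leq C\ep\|s\|_{12}$. The area $\int|s|^4$ is constant in time and equals $\int|s_0|^4+O(\ep^2)$, so $|c_0|=1+O(\ep)$. Since $c_0$ is continuous and initially $1$, the first estimate follows.

The map $\rho$ multiplies $P_1/\bar s_0$ by $\zeta^3$ and $P_2/\bar s_0$ by $\zeta^2$. So $P$ is orthogonal to the kernel of $\partial$. From $\partial P=-R-|P|^2s$ and Lemma~\ref{velocity} we get
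\[
\|P\|_{12}\leq C\bigl\|R/|s|\bigr\|_2\|s\|_{12}+C\|V\|_2\|P\|_{12}\leq Cq+C\ep\|P\|_{12}.
\]
The last term can be absorbed. Then $\|\db s_2\|_4\leq C\|s\|_{12}^2\|P\|_{12}\leq Cq$. As $s_2\perp s_0$, this gives the bound in $C^{1/2}$.

Finally, $\rho$ multiplies the components of $Y$ by $\zeta^3$, $\zeta^2$ and $\zeta$, so they have mean zero. By \eqref{gauge} we have $|\db X|\leq C|Q_1|_g$, whence
\[
|\db Y|\leq C|s|^2|Q_1|_g+CV|Y| .
\]
Since $dv^g=|s|^4d^2z$, the first term has $L^2$-norm at most $Cq$. Thus $\|Y\|_{12}\leq Cq+C\ep\|Y\|_{12}$.
\end{proof}

\begin{lemma}\label{linear}
Let $e$ be an eigensection. For small $\ep$ and all $t\in[0,2]$ with $t<T$,
\[
(s_2(t),e)=\ep\,(E_t,e)+O(\ep^2),
\]
where the constant in the error term may depend on $e$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the eigenvalue of $e$. Put
\[
w=\frac{s_2\bar s_1}{|s|^2},\qquad\psi=\frac{e\,\bar s_0}{|s_0|^2+\ep^2},\qquad\Lambda(t)=\re\int_Mw\,\bar\psi\,dv^g .
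\]
In the definition of the smooth function $\psi$ we use the background metric. The function $w$ depends only on the Gau\ss{} map. With $\mu=|s_0|+\ep$ we have
\[
|\psi|\leq C/\mu,\qquad|d\psi|\leq C/\mu^2,\qquad|s_1\psi-e|\leq C(|s_1-s_0|+\ep)/\mu .
\]
Lemma~\ref{apriori} therefore gives
\begin{equation}\label{weights}
\bigl\||s|/\mu\bigr\|_{12}\leq C,\qquad\bigl\||s|(s_1\psi-e)\bigr\|_2\leq C\ep,\qquad\|s_2\|_{12}\leq C\ep .
\end{equation}
As $\Lambda=\re\int s_2\,\overline{s_1\psi}\,|s|^2$, it follows that
\begin{equation}\label{Lambda}
\Lambda=(s_2,e)+O(\ep^2).
\end{equation}

The derivative of $\Lambda$ has three contributions. The first comes from the variation of $dv^g$ under the spinor flow. By \eqref{weights} it is at most
\[
C\int|s_2|\,\frac{|s|}\mu\,|s|^2|Q_1|_g\leq C\ep q .
\]
The second comes from the gauge. It equals $-\re\int w\,d\bar\psi(X)\,dv^g$, with $X$ viewed as a real vector field. Since $|s_0|^{-1}\in L^{4/3}$, it is at most
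\[
C\int|s_2|\,|Y|\,\frac{|s|}\mu\,\frac1{|s_0|}\leq C\ep q .
\]

The third contribution comes from the variation $\dot w$ of $w$ under the spinor flow. By Lemma~\ref{velocity},
\[
|s|^4\,\dot w=-4R_2\bar s_1+O(|s_2||R|).
\]
Using $\|R/|s|\|_2\leq Cq$ and \eqref{weights}, we find that this contribution is
\[
-4\re\int R_2\,\overline{s_1\psi}+O(\ep q)=-4\re\int R_2\,\bar e+O(\ep q).
\]
Now we integrate by parts twice. By \eqref{eigen} and Lemma~\ref{apriori},
\begin{align*}
\re\int R_2\,\bar e&=\re\int|s_0|^2P_2\,\overline{P_e}-\re\int|P|^2s_2\,\bar e\\
&=\re\int\db s_2\,\overline{P_e}+O(\ep q+\ep q^2)\\
&=\lambda\,(s_2,e)+O(\ep q+\ep q^2).
\end{align*}
In the second line we used $|s_0|^2P_2=\db s_2+(|s_0|^2-|s|^2)P_2$.

Altogether, \eqref{Lambda} gives
\[
\frac{d\Lambda}{dt}=-4\lambda\Lambda+O(\ep^2+\ep q+\ep q^2).
\]
By \eqref{small}, the error integrates to $O(\ep^2)$ for $t\leq2$. The claim follows from \eqref{Lambda} and the identity $(E_t,e)=\exp(-4\lambda t)(E_0,e)$.
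\end{proof}

\subsection{Finite time singularities}
\begin{theorem}\label{higher}
Let $\gamma\geq2$, and let $\sigma$ be a spin structure on $M_\gamma$ which is non-bounding if $\gamma=2$. For every $\delta>0$ there is an initial value on $(M_\gamma,\sigma)$ with
\[
\E<\pi(\gamma-1)+\delta
\]
for which the spinor flow becomes singular in finite time.
\end{theorem}
\begin{proof}
We begin with $\gamma=2$. The solutions constructed above have energy $\pi+O(\ep^2)$. We claim that $T\leq2$ for all small $\ep$. Suppose instead that $T>2$ for a sequence $\ep\to0$. By \eqref{small} there are times $t_\ep\in[1,2]$ with $q(t_\ep)\leq C\ep$. By Lemma~\ref{apriori}, the sections $s_2(t_\ep)/\ep$ are bounded in $C^{1/2}$. Passing to a subsequence, we may assume that they converge uniformly and that $t_\ep\to t_*\in[1,2]$.

By Lemma~\ref{linear}, the limit has the same inner product as $E_{t_*}$ with every eigensection. It therefore equals $E_{t_*}$, by Lemma~\ref{spectrum}. Now \eqref{crossing} shows that $s_2(t)(p)$ is positive at $t=0$ and negative at $t=t_\ep$ when $\ep$ is small. This contradicts \eqref{sign} and proves the claim.

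Next let $\gamma\geq3$ and $d=\gamma-1$. Write the non-bounding surface of genus two as the connected sum of a non-bounding torus $T_1$ and a bounding torus $T_2$. For $j\in\{1,2\}$, take a $d$-sheeted covering of $T_1$ with $j$ components and a connected $d$-sheeted covering of $T_2$. Joining them along $d$ necks gives a connected $d$-sheeted covering of $T_1\#T_2$, which has genus $\gamma$. With the lifted spin structure it is spin cobordant to the disjoint union of the $j+1$ covering tori. The $j$ tori over $T_1$ are non-bounding. So the two values of $j$ give both spin cobordism classes.

The singular solution lifts to this covering with energy $d(\pi+O(\ep^2))$. The lift does not converge smoothly as $t\to T$, since otherwise the original solution would extend. Finally, in every genus the orientation preserving diffeomorphisms act transitively on the bounding and on the non-bounding spin structures \cite{atiyah}. This proves the theorem in all stated cases.
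\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item Near $p$, the initial value is to leading order $s=(z,\ep E_0(p))$. These are the Weierstra\ss{} data of Enneper's surface. The proofs of Theorems~\ref{neck} and~\ref{higher} suggest that the catenoid and the Enneper surface, respectively, shrink to a point at the singular time. We have not determined the blow-up limits.
\item The construction in genus two starts from a holomorphic section of $L$. Bounding spin structures in genus two have no such section for any conformal structure \cite[Section 3.4]{aww2}, which is why they are not covered.
\end{enumerate}
\end{remark}

\end{document}
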